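\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\title{The Nash problem for moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

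\begin{document}

\begin{abstract}
We solve the Nash problem for the moduli space of semistable vector bundles of rank $r$ and degree $d$ on a complex curve of genus at least two. The families of arcs through the singular locus correspond to the irreducible components of that locus, and the Nash map is bijective if and only if $\gcd(r,d)\le 2$. We prove the analogous criterion for matrix invariants, character varieties, and moduli spaces of Higgs bundles and of sheaves on K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In \cite{N}, Nash attached an essential divisor to each irreducible family of arcs through the singular locus of a variety $X$. This gives an injective map, now called the Nash map, and raises two questions about a given $X$:
\begin{enumerate}
\item What are the families of arcs?
\item Does every essential divisor come from one of them?
\end{enumerate}
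The second question is the Nash problem. The answer is yes for surfaces and for toric varieties, and no for certain hypersurfaces of dimension at least three. We review the earlier work in \ref{known}.

This paper answers both questions for the moduli spaces of vector bundles on a curve. Let $C$ be a smooth projective curve of genus $g\ge 2$. Denote by $U(r,d)$ the moduli space of semistable bundles of rank $r$ and degree $d$ on $C$, and by $SU(r,L)$ the subvariety of bundles with a fixed determinant $L$ of degree $d$.

\begin{thm}\label{intro}
Let $X$ be $U(r,d)$ or $SU(r,L)$, and put $h=\gcd(r,d)$.
\begin{enumerate}
\item[(i)] The Nash components of $X$ correspond bijectively to the irreducible components of $\Sing X$. There are $\lfloor h/2\rfloor$ of them, unless $g=r=2$, in which case $X$ is smooth.
\item[(ii)] The Nash map of $X$ is bijective if and only if $h\le 2$.
\item[(iii)] For every divisor $k\ge 3$ of $h$ there is an essential divisor $E_k$ outside the image of the Nash map. The $E_k$ are distinct, and each appears as a divisor on every smooth variety proper and birational over $X$.
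\end{enumerate}
\end{thm}

Statements (ii) and (iii) also hold for several other moduli spaces, listed in \ref{list}. For $h\ge3$ we do not claim to have found all the essential divisors.

The reason for (iii) can be seen when $g=2$, $r=3$ and $d=0$. Transversally to the locus of sums of three distinct line bundles, $X$ has the toric singularity
\[ ff'=x_1x_2x_3 . \]
The valuation with weights $1,2,1,1,1$ on $f,f',x_1,x_2,x_3$ is not essential over this toric variety, and it does not come from a Nash component. However, a resolution of $X$ has to respect the monodromy that permutes the three line bundles cyclically. On such a resolution $f$ is a prime element at the center of the valuation. It divides one of the $x_i$, hence by symmetry all of them, and this forces the center to be a divisor.

Section 2 recalls the Nash problem and describes its behavior under smooth morphisms. Section 3 introduces the local models, finds the families of arcs and treats the case $h=2$. Section 4 constructs the additional essential divisor. Section 5 applies these results to moduli spaces.

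We work over $\bC$. Varieties are irreducible and separated. A generic point of a scheme means the generic point of one of its irreducible components.

\section{The Nash problem and smooth morphisms}

\begin{defn}
An \emph{arc} of a variety $X$ is a morphism $\alpha:\Spec K[[t]]\to X$, where $K\supset\bC$ is a field. We write $0$ and $\eta$ for the closed and the generic point of $\Spec K[[t]]$. The arc is \emph{fat} if $\alpha(\eta)$ is the generic point of $X$. Let $X_\infty$ be the arc space and $\pi_X:X_\infty\to X$ the projection $\alpha\mapsto\alpha(0)$. Put
\[ N(X)=\pi_X^{-1}(\Sing X)\setminus(\Sing X)_\infty . \]
The closures in $X_\infty$ of the irreducible components of $N(X)$ are the \emph{Nash components} of $X$. They are exactly the irreducible components of $\pi_X^{-1}(\Sing X)$, by \cite[Lemma 2.12]{IK}.
\end{defn}

We use two standard facts. If $Y$ is smooth and $F\subset Y$ is irreducible and closed, then $\pi_Y^{-1}(F)$ is irreducible, and its generic point is a fat arc centered at the generic point of $F$. If $X'\to X$ is \'etale, then $X'_\infty=X_\infty\times_XX'$.

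\begin{defn}
A \emph{resolution} of $X$ is a proper birational morphism $\varphi:Y\to X$ from a smooth variety which is an isomorphism over $X\setminus\Sing X$. We identify a prime divisor $E$ on a birational model with its valuation $\ord_E$. It is \emph{essential} if its center on every resolution $\varphi$ is an irreducible component of $\varphi^{-1}(\Sing X)$.
\end{defn}

\begin{say}{\bf The Nash problem.}
Let $\varphi:Y\to X$ be a resolution and $E\subset\varphi^{-1}(\Sing X)$ a prime divisor. Denote by $\alpha_E\in N(X)$ the image of the generic point of $\pi_Y^{-1}(E)$. This fat arc depends only on $\ord_E$, and the order of vanishing along it is $\ord_E$. We call $E$ a \emph{Nash divisor} if $\alpha_E$ is a generic point of $N(X)$.

Every generic point of $N(X)$ equals $\alpha_E$ for a unique $E$, and this $E$ is essential (\cite{N}, \cite[Theorem 2.15]{IK}). The resulting injection from Nash components to essential divisors is the \emph{Nash map}. The Nash problem asks whether every essential divisor is a Nash divisor.
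\end{say}

\begin{say}\label{known}{\bf Earlier results.}
The Nash map is bijective for surfaces, by Fern\'andez de Bobadilla and Pe Pereira \cite{FP}, and for toric varieties, by Ishii and Koll\'ar \cite{IK}. Ishii \cite{I} proved the version for arcs through one point of a toric or quasi-ordinary singularity. Docampo and Nigro \cite{DN} proved bijectivity for Schubert varieties in Grassmannians. De Fernex and Docampo \cite{dFD} showed that the exceptional divisors of a minimal model over $X$ are Nash divisors.

The first counterexample, of dimension four, is in \cite{IK}. Three-dimensional ones are due to de Fernex \cite{dF} and to Johnson and Koll\'ar \cite{JK}. These two papers also contain the observation that essential divisors can change when one passes to an analytic neighborhood. Section 4 exploits a phenomenon of this kind. In higher dimension the image of the Nash map is largely unknown; see the introduction of \cite{dFW}.

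We know of no earlier study of the problem for moduli spaces of bundles. In rank two, with trivial determinant and $g\ge3$, bijectivity can be read off from Seshadri's desingularization \cite{S}, which has a single exceptional divisor (see Kiem and Li \cite{KL}).
\end{say}

The next lemma is Nash's argument, as given in \cite[Theorem 2.15]{IK} and \cite[\S2]{I}. We need it for models which are not proper.

\begin{lem}\label{center}
Let $\psi:U\to X$ be a birational morphism from a smooth variety, and let $E$ be a Nash divisor of $X$. If $\ord_E$ has a center $y\in U$, then $y$ is a generic point of $\psi^{-1}(\Sing X)$.
\end{lem}

\begin{proof}
The arc $\alpha_E$ lifts to an arc $\tilde\alpha$ of $U$ centered at $y$. Let $F$ be an irreducible component of $\psi^{-1}(\Sing X)$ containing $y$, and let $\beta$ be the generic point of $\pi_U^{-1}(F)$. Then $\psi\circ\beta$ belongs to $N(X)$ and specializes to $\alpha_E$, so it equals $\alpha_E$. Since $\psi$ is birational, it is injective on fat arcs. Hence $\beta=\tilde\alpha$, and $y$ is the generic point of $F$.
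\end{proof}

\begin{lem}\label{smooth}
Let $X'\to X$ be a smooth morphism of varieties, $\varphi:Y\to X$ a resolution, and $E\subset\varphi^{-1}(\Sing X)$ a prime divisor. Let $E'$ be an irreducible component of the inverse image of $E$ in the resolution $Y\times_XX'$ of $X'$. Then $E$ is a Nash divisor of $X$ if and only if $E'$ is a Nash divisor of $X'$.
\end{lem}

\begin{proof}
Locally on $X'$, the morphism is an \'etale morphism followed by a projection $X\times\bA^n\to X$. It suffices to treat these two cases. In the \'etale case $N(X')=N(X)\times_XX'$ is \'etale over $N(X)$, so a point of $N(X')$ is generic exactly when its image is. The image of $\alpha_{E'}$ is $\alpha_E$. In the other case $N(X')=N(X)\times(\bA^n)_\infty$, and $\alpha_{E'}$ is the generic point of the fiber over $\alpha_E$.
\end{proof}

\begin{defn}
A variety $X$ has \emph{property} $(*)$ if the fibers of $N(X)\to\Sing X$ over the generic points of $\Sing X$ are geometrically irreducible (in particular nonempty), and their union is dense in $N(X)$.
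\end{defn}

If $X$ has property $(*)$, the closures of these finitely many fibers cover $N(X)$, and none contains another. Thus the Nash components correspond bijectively to the irreducible components of $\Sing X$.

\begin{lem}\label{star}
Let $X'\to X$ be a smooth morphism of varieties. If $X$ has property $(*)$, then so does $X'$. If $X'$ has property $(*)$, then so does its image in $X$.
\end{lem}

\begin{proof}
Let $n$ be the relative dimension. Locally on $X'$, the scheme $N(X')$ is the product of $N(X)\times_XX'$ with the affine space of arcs of $\bA^n$ centered at the origin. The generic points of $\Sing X'$ are the generic points of the fibers of $X'\to X$ over the generic points of $\Sing X$. This proves both assertions for geometric irreducibility.

It also shows that the union of the generic fibers for $X'$ is a dense subset of the inverse image of the corresponding union for $X$. The morphism $N(X')\to N(X)$ is open, and it is surjective over the image of $X'$. Both assertions for density follow.
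\end{proof}

\section{The Nash problem for varieties of matrix type}

\begin{say}\label{models}
Let $h\ge1$ and $m\ge2$, and let $M_h$ be the space of $h\times h$ matrices. Our \emph{models} are the following quotients by simultaneous conjugation:
\[ Q_{h,m}=\{(A_1,\dots,A_m)\in M_h^m\}\git GL_h, \]
\[ P_{h,m}=\Big\{(A_1,B_1,\dots,A_m,B_m)\in M_h^{2m}\ \Big|\ \sum_s[A_s,B_s]=0\Big\}\git GL_h . \]
The image of the zero tuple is the \emph{vertex}. We regard a tuple as a module over a free algebra. The following facts are known; see \cite{LP} for $Q_{h,m}$ and \cite{CB1,CB2,BS} for $P_{h,m}$.
\begin{enumerate}
\item The models are normal varieties, with $\dim Q_{h,m}=(m-1)h^2+1$ and $\dim P_{h,m}=2\dim Q_{h,m}$.
\item Their closed points are the isomorphism classes of semisimple tuples. The simple tuples give a dense open subset, over which the quotient map is a principal $PGL_h$-bundle.
\item The singular locus is the complement of this open subset, with the one exception of $Q_{2,2}$, which is smooth.
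\end{enumerate}
\end{say}

\begin{defn}\label{type}
Let $X_0$ be a model. A closed point $x$ of a variety $X$ is \emph{modelled on} a closed point $x_0\in X_0$ if
\[ \widehat\cO_{X,x}[[t_1,\dots,t_n]]\simeq\widehat\cO_{X_0,x_0} \]
for some $n\ge0$. We say that $X$ is \emph{of type} $X_0$ if each of its closed points is modelled on a point of $X_0$.
\end{defn}

If $x$ is modelled on $x_0$, then Artin approximation \cite[Corollary 2.6]{A} gives a pointed variety $(X',x')$ with a smooth morphism to $(X,x)$ and an \'etale morphism to $(X_0,x_0)$. We call it a \emph{chart}.

\begin{thm}\label{components}
Let $X$ be a variety of type $Q_{h,m}$. Then the Nash components of $X$ correspond bijectively to the irreducible components of $\Sing X$.
\end{thm}

\begin{proof}
By Lemma \ref{star} it suffices to prove property $(*)$ for $Q=Q_{h,m}$. We may assume that $Q$ is singular.

For $0<n<h$, let $H_n\subset M_h^m$ be the linear space of block upper triangular tuples with diagonal blocks of sizes $n$ and $h-n$. Its image $\Sigma_n\subset Q$ is irreducible. It is closed, because the tuples with an invariant subspace of dimension $n$ form a closed invariant set. A general point of $\Sigma_n$ is a sum of two simple modules of dimensions $n$ and $h-n$. Therefore the sets $\Sigma_n=\Sigma_{h-n}$ are the irreducible components of $\Sing Q$.

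Let $\alpha$ be a $K$-valued point of $N(Q)$, with $K$ algebraically closed. We first lift $\alpha$ to $M_h^m$, by a standard argument. The Brauer group of $K((t))$ is trivial. So by \ref{models}(2), the restriction of $\alpha$ to $\eta$ comes from a tuple which generates the algebra $M_h(K((t)))$. Let $\Lambda$ be the $K[[t]]$-algebra generated by this tuple. The trace of a word is a regular function on $Q$, so all elements of $\Lambda$ have trace in $K[[t]]$. Choose words forming a basis of $M_h(K((t)))$. Then $\Lambda$ is contained in the lattice spanned by the dual basis for the trace form, so it is a finite $K[[t]]$-module. Hence $\Lambda\cdot K[[t]]^h$ is an invariant lattice. In a basis of this lattice the tuple is an arc $\tilde\alpha$ of $M_h^m$ lifting $\alpha$.

The tuple $\tilde\alpha(0)$ is not simple. After a constant conjugation it lies in some $H_n$. Thus $\alpha$ is a specialization of the image of the generic point of $\pi_{M_h^m}^{-1}(H_n)$. That image is a fat arc centered at the generic point of $\Sigma_n$. This proves the density in $(*)$.

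Now fix a geometric point $q$ over the generic point of $\Sigma_n$, and simple tuples $V_1,V_2$ whose sum represents $q$. If $\alpha$ is centered at $q$, we can arrange that $\tilde\alpha(0)$ is block upper triangular, with diagonal blocks $V_1,V_2$ in one of the two orders. Conjugation by $(v_1,v_2)\mapsto(v_2,tv_1)$ does not change $\alpha$, and acts by
\[ \begin{pmatrix}a&b\\tc&d\end{pmatrix}\longmapsto\begin{pmatrix}d&c\\tb&a\end{pmatrix}. \]
So we may fix the order. The arcs of $M_h^m$ with such a center form an affine space of infinite dimension. Those which are simple at $\eta$ form a nonempty open subset, and we have shown that it maps onto the fiber of $N(Q)$ over $q$. This fiber is therefore irreducible.
\end{proof}

We turn to $h=2$. For $Q_{2,m}$, the following resolution is a version in coordinates of the one of Seshadri and Nori \cite{S}.

\begin{lem}\label{seshadri}
Let $X_0$ be $Q_{2,m}$ with $m\ge3$, or $P_{2,m}$ with $m\ge2$. There is a resolution $Y_0\to X_0$ such that the reduced inverse image $D_0$ of $\Sing X_0$ is a prime divisor and $-D_0$ is relatively ample.
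\end{lem}

\begin{proof}
The traces of the matrices split off an affine space, which we discard. Identify $\mathfrak{sl}_2$ with $\bC^3$ equipped with the cross product. Then $Q_{2,m}$ becomes $(\bC^3)^m\git SO_3$, and a tuple $x=(x_1,\dots,x_m)$ is simple exactly when it generates the Lie algebra.

Let $V$ be the space of pairs $(q,x)$, where $q$ is a symmetric $3\times3$ matrix. Let $G=GL_3$ act on $V$ by
\[ \gamma(q,x)=\big((\det\gamma)^{-1}\gamma q\gamma^{T},\ \gamma x\big). \]
This action is compatible with the bracket $[u,v]_q=q(u\times v)$. The invertible $q$ form one orbit, and the stabilizer of the identity matrix is $SO_3$. So restriction to $q=1$ embeds $\bC[V]^G$ in the ring of $SO_3$-invariants. The latter ring is generated by the restrictions of the $G$-invariants $x_i^T\adj(q)x_j$ and $\det q\cdot\det(x_i,x_j,x_k)$. Hence $V\git G=(\bC^3)^m\git SO_3$.

Let $V^{\circ}$ be the set of $(q,x)$ for which there is no $\xi\ne0$ with $\xi^Tx=0$ and $\xi^Tq\xi=0$. On $V^\circ$ we have $\rank x\ge2$, and one of the functions
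\[ \det(x_i,x_j,x_k),\qquad (x_i\times x_j)^Tq\,(x_i\times x_j) \]
is nonzero. These are semi-invariants of weight $\det$. A point outside $V^\circ$ can be moved so that the last row of $x$ and the entry $q_{33}$ vanish. It then has a limit under $\operatorname{diag}(1,1,s^{-1})$ as $s\to0$, so every semi-invariant of positive weight vanishes at it. Thus $V^\circ$ is the semistable locus for $\det$.

At a point of $V^\circ$ the vectors $x_i$ and $[x_i,x_j]_q$ span $\bC^3$, so the stabilizer is trivial. Hence $Y_0=V^\circ/G$ is smooth and projective over $V\git G$. The equation $\det q=0$ defines a prime divisor $D_0$. Since $\det q$ has weight $\det^{-1}$, the divisor $-D_0$ is relatively ample. Setting $q=1$, we see that $Y_0\setminus D_0$ maps isomorphically onto the simple locus. As $Y_0$ is irreducible and separated, $Y_0\setminus D_0$ is the whole inverse image of that locus.

For $P_{2,m}$, apply this construction to tuples $x=(a_1,b_1,\dots,a_m,b_m)$, and impose the $G$-stable equation $\sum_s a_s\times b_s=0$. Let $Z$ be the set of its solutions with $\rank x\ge2$. The differential of the equation is surjective along $Z$, so $Z$ is smooth. The equation says that the rows of $x$ span an isotropic subspace of the symplectic space $\bC^{2m}$. So $Z$ is a union of at most two orbits of $GL_3\times Sp_{2m}$, distinguished by the rank. If there are two, the one of rank two is in the closure of the other. Hence $Z$ is irreducible.

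It follows that the subscheme of $V^\circ$ defined by the equation is smooth and irreducible, and that $\det q=0$ is a prime divisor on it. Its quotient by $G$ is the required resolution.
\end{proof}

\begin{thm}\label{two}
The Nash map is bijective for every variety $X$ of type $Q_{2,m}$ or $P_{2,m}$.
\end{thm}

\begin{proof}
We may assume that the model $X_0$ is singular. Note that $X$ is normal. Take a resolution $\psi:Z\to X$ such that the reduced inverse image $F$ of $\Sing X$ is a divisor, and put $\fa_n=\psi_*\cO_Z(-nF)$.

A function lies in $\fa_n$ if and only if it has order at least $n$ along every arc of $N(X)$ centered in its domain. Indeed, such an arc lifts to an arc of $Z$ centered in $F$, and conversely one can test on the arcs $\alpha_E$ for the components $E$ of $F$. So $\fa_n$ does not depend on $\psi$. By flat base change, it is then compatible with smooth morphisms.

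On $X_0$, Lemma \ref{seshadri} shows that $\bigoplus_n\fa_n$ is finitely generated and has $\Proj$ equal to $Y_0$. By descent from the charts, the corresponding algebra on $X$ is finitely generated. Its $\Proj$, which we call $Y$, satisfies
\[ Y\times_XX'\simeq Y_0\times_{X_0}X' \]
for every chart $X'$. Therefore $Y\to X$ is a resolution, and the inverse image $D$ of $\Sing X$ is a divisor. Every essential divisor of $X$ is a component of $D$.

Every arc in $N(X_0)$ lifts to the irreducible set $\pi_{Y_0}^{-1}(D_0)$, so $D_0$ is a Nash divisor of $X_0$. Apply Lemma \ref{smooth} to $X'\to X_0$ and then to $X'\to X$. It follows that every component of $D$ is a Nash divisor of $X$.
\end{proof}

\section{An essential divisor which is not a Nash divisor}

\noindent
In this section $X_0$ is $Q_{h,m}$ or $P_{h,m}$, with $h\ge3$ and $m\ge2$.

\begin{say}\label{cover}
Over the open subset of $X_0$ where $A_1$ has distinct eigenvalues, the orderings of the eigenvalues form a principal $\fS_h$-bundle $\widetilde X_0$. It is the quotient, by the diagonal torus $T$, of the space of tuples in which $A_1$ is diagonal with distinct entries.

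Call an off-diagonal entry $a^s_{ij}$ of $A_s$, with $s\ge2$, an \emph{arrow} from $i$ to $j$. For $P_{h,m}$, the off-diagonal entries $b^s_{ij}$ of $B_s$ with $s\ge2$ are arrows too. We abbreviate $a^2_{ij}$ and $b^2_{ij}$ to $a_{ij}$ and $b_{ij}$.

For $Q_{h,m}$, let $L$ be the affine space whose coordinates are the arrows. For $P_{h,m}$, the off-diagonal part of the equation $\sum_s[A_s,B_s]=0$ determines the off-diagonal entries of $B_1$. The diagonal part is equivalent to
\begin{equation}\label{moment}
\sum_{i\le k<j}\ \sum_{s=2}^m\big(a^s_{ij}b^s_{ji}-b^s_{ij}a^s_{ji}\big)=0\qquad(k=1,\dots,h-1),
\end{equation}
and we let $L$ be the subscheme of the space of arrows defined by (\ref{moment}). In both cases we obtain an $\fS_h$-equivariant isomorphism
\[ \widetilde X_0\simeq\Delta\times W,\qquad W=L\git T=\Spec R, \]
where $\Delta$ is the space of diagonal tuples in which $A_1$ has distinct entries.

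Let $\Gamma$ be the monoid of $T$-invariant monomials in the arrows. These are the products of oriented cycles, and they span $R$. None of them is zero in $R$, since the point at which all arrows equal $1$ lies in $L$.

Give an arrow from $i$ to $j$ degree $1$ if $i>j$, and degree $0$ if $i<j$. The equations (\ref{moment}) are homogeneous, so we get a grading $R=\bigoplus_{n\ge0}R_n$. Every cycle has positive degree, so $R_0=\bC$ and $W$ is connected. It is normal by \ref{models}(1). Hence $R$ is a domain. Let $o\in W$ be the point defined by $R_{>0}$.

Write $c(\gamma)$ for the degree of $\gamma\in\Gamma$. For an arrow $z$ from $i$ to $j$, let $\ell(z)\in\{1,\dots,h-1\}$ be the residue of $j-i$ modulo $h$. The differences $j-i$ add up to zero along a cycle. Therefore
\begin{equation}\label{degree}
c(z_1\cdots z_n)=\frac{\ell(z_1)+\dots+\ell(z_n)}{h}\qquad\text{for } z_1\cdots z_n\in\Gamma .
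\end{equation}
In particular, the grading of $R$ is invariant under the cyclic permutation $\rho=(1\,2\,\cdots\,h)$. The monomial
\[ f=a_{12}a_{23}\cdots a_{h-1,h}\,a_{h1} \]
is fixed by $\rho$ and has degree $1$.
\end{say}

\begin{lem}\label{minimal}
Let $u:\Gamma\to\bZ_{\ge0}$ be a $\rho$-invariant homomorphism of monoids with $u(f)=1$. Then $u(\gamma)\ge c(\gamma)$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
For an arrow $z$ from $i$ to $j$, let $\gamma_z\in\Gamma$ be the product of $z$ with the path of $h-\ell(z)$ arrows of $f$ that leads from $j$ to $i$.

Let $\gamma=z_1\cdots z_n\in\Gamma$. The quotient $\gamma_{z_1}\cdots\gamma_{z_n}/\gamma$ is an invariant monomial in the arrows of $f$, hence a power of $f$. Counting factors and using (\ref{degree}), we find that the exponent is $n-c(\gamma)$. Thus
\begin{equation}\label{formula}
u(\gamma)=c(\gamma)+\sum_{p=1}^n\big(u(\gamma_{z_p})-1\big).
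\end{equation}
It remains to show that $u(\gamma_z)\ge1$ for every arrow $z$. Apply (\ref{formula}) to the invariant monomial $z\cdot\rho(z)\cdots\rho^{h-1}(z)$, which has degree $\ell(z)$. Since $\gamma_{\rho(z)}=\rho(\gamma_z)$, we get
\[ 0\le\ell(z)+h\big(u(\gamma_z)-1\big). \]
As $\ell(z)<h$, this forces $u(\gamma_z)\ge1$.
\end{proof}

\begin{rem}
For $Q_{h,m}$ the variety $W$ is toric, and (\ref{formula}) shows that $c$ is a minimal lattice point in the interior of its cone. Such points give the families of arcs through $o$, by \cite[\S3]{I}. The method of studying a divisor through its orders on monomials, and comparing these with a minimal lattice point, comes from \cite{BG,IK,I}. In Lemma \ref{minimal}, invariance under $\rho$ replaces the assumption that $u$ lies in the interior of the cone.
\end{rem}

\begin{say}\label{valuation}
Let $x$ be a point of a variety $X$ which is modelled on the vertex of $X_0$, and choose a chart $(X',x')$. The group $\fS_h$ acts on $X'\times_{X_0}\widetilde X_0$. This scheme has an invariant smooth morphism to $X$ and an equivariant smooth morphism to $W$.

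We claim that its fiber over $o\in W$ has a generic point $\xi$ fixed by $\fS_h$. Let $\overline\Delta$ be the affine space of all diagonal tuples. The scheme $X'\times_{X_0}\overline\Delta$ is \'etale over $\overline\Delta$, hence smooth. It has exactly one point over $x'$, because zero is the only diagonal tuple over the vertex. The irreducible component through this point is therefore stable under $\fS_h$. Its generic point lies in $X'\times_{X_0}\Delta$, which is the fiber over $o$. This proves the claim.

Let $\widetilde X$ be the connected component of $X'\times_{X_0}\widetilde X_0$ containing $\xi$. It is a normal variety with an action of $\fS_h$. Put
\[ A=\cO_{\widetilde X,\xi},\qquad J_n=R_{\ge n}A . \]
The ring $A$ is flat over $R$, and $J_1$ is its maximal ideal. Hence
\[ \bigoplus_nJ_n/J_{n+1}\simeq\kappa(\xi)\otimes_{\bC}R, \]
which is a domain. Also $\bigcap_nJ_n=0$, since $R$ is finitely generated. So
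\[ \nu(a)=\max\{n\mid a\in J_n\} \]
defines a $\bZ$-valued valuation of $\bC(\widetilde X)$ with center $\xi$. It is $\rho$-invariant, and on $R$ it is the lowest degree for the grading. Note that $\xi$ is a singular point, because diagonal tuples are not simple.
\end{say}

\begin{prop}\label{appears}
Let $\widetilde Y\to\widetilde X$ be a proper birational $\rho$-equivariant morphism from a smooth variety. Then $\nu$ is the valuation of a prime divisor on $\widetilde Y$.
\end{prop}

\begin{proof}
Let $(B,\fm)$ be the local ring of $\widetilde Y$ at the center of $\nu$. It is regular, it contains $A$, and it is stable under $\rho$. We have $\nu\ge1$ on $\fm$ and $\nu(f)=1$. So $f\in\fm\setminus\fm^2$, and $f$ is a prime element of $B$. Let $w$ be the corresponding divisorial valuation. It is $\rho$-invariant because $f$ is. We show that $w=\nu$.

A nonzero $b\in B$ is divisible by $f^{w(b)}$ in $B$. Hence $\nu\ge w$ on $B$.

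On the other hand, the restriction of $w$ to $\Gamma$ satisfies the assumptions of Lemma \ref{minimal}. The ideal $J_n$ is generated by monomials $\gamma$ with $c(\gamma)\ge n$, so $w\ge n$ on $J_n$. Hence $w\ge\nu$ on $A$.

The two valuations agree on $A$, and therefore on its field of fractions.
\end{proof}

\begin{prop}\label{notnash}
The valuation $\nu$ is not the valuation of a Nash divisor of $\widetilde X$.
\end{prop}

\begin{proof}
Let $U\subset L$ be defined by $a_{12}=a_{23}=\dots=a_{h-1,h}=1$. For $Q_{h,m}$, this is an affine space whose coordinates are the remaining arrows. For $P_{h,m}$, the $k$-th equation of (\ref{moment}) expresses $b_{k+1,k}$ as a polynomial in arrows other than $b_{21},\dots,b_{h,h-1}$. So $U$ is again an affine space, with these $h-1$ arrows omitted from the coordinates.

The torus $T$ modulo scalars acts simply transitively on the nonzero values of $(a_{12},\dots,a_{h-1,h})$. Hence $U\to W$ is an isomorphism over the open set $f\ne0$. The inclusion $R\subset\bC[U]$ respects the gradings. So $\nu$ is the lowest degree on $\bC[U]$ as well. Its center on $U$ is the linear subspace $U_0$ on which all arrows from $i$ to $j$ with $i>j$ vanish.

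Let $F\subset U$ be the linear subspace on which the coordinates that are arrows ending at $1$ vanish. For $P_{h,m}$, the first equation of (\ref{moment}) shows that $b_{21}$ also vanishes on $F$. We have $U_0\subsetneq F$, since $h\ge3$ and the coordinate $a_{32}$ is not zero on $F$.

A tuple coming from $\Delta\times F$ leaves the first coordinate line invariant. For the matrix $B_1$ this follows from the equation $\sum_s[A_s,B_s]=0$. So such a tuple is not simple, and $F$ maps into $\Sing W$.

The variety $\widetilde U=U\times_W\widetilde X$ is smooth over $U$ and birational over $\widetilde X$. The valuation $\nu$ has a center $y$ on it, lying over the generic point of $U_0$. Let $\widetilde F\subset\widetilde U$ be the inverse image of $F$. It maps into $\Sing\widetilde X$ and contains $y$. It is smooth over $F$, so $y$ is not one of its generic points. Now apply Lemma \ref{center}.
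\end{proof}

\begin{thm}\label{three}
Let $X$ be a variety with a point modelled on the vertex of $Q_{h,m}$ or $P_{h,m}$, where $h\ge3$ and $m\ge2$. Then $X$ has an essential divisor $E$ which is not a Nash divisor. It appears as a divisor on every smooth variety proper and birational over $X$. Its center on $X$ has codimension
\[ \varepsilon\big((m-1)h^2+1-mh\big), \]
where $\varepsilon=1$ for $Q_{h,m}$ and $\varepsilon=2$ for $P_{h,m}$.
\end{thm}

\begin{proof}
Let $\varphi:Y\to X$ be proper and birational with $Y$ smooth. Since $\widetilde X\to X$ is smooth and invariant, $\widetilde Y=Y\times_X\widetilde X$ satisfies the assumptions of Proposition \ref{appears}. So $\nu=\ord_{\widetilde E}$ for a prime divisor $\widetilde E\subset\widetilde Y$, and $\widetilde E$ maps into $\Sing X$.

The morphism $\widetilde Y\to Y$ is smooth. Therefore $\widetilde E$ is a component of the inverse image of a prime divisor $E\subset\varphi^{-1}(\Sing X)$, and $\ord_E$ is the restriction of $\nu$ to $\bC(X)$. This restriction does not depend on $Y$. Hence $E$ appears on every such $Y$, and in particular it is essential. Taking for $Y$ a resolution, we see from Lemma \ref{smooth} and Proposition \ref{notnash} that $E$ is not a Nash divisor.

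Finally, the generic point of $\widetilde E$ is generic in its fiber over $Y$, so $\xi$ is generic in its fiber over $X$. The codimension of the center of $E$ is therefore
\[ \dim A=\dim W=\dim X_0-\dim\Delta . \qedhere \]
\end{proof}

The assumption of Theorem \ref{three} involves only a completed local ring. So the Nash map remains non-surjective on every \'etale neighborhood of the point.

\section{The Nash problem for moduli spaces}

\begin{say}\label{list}
Let $C$ be a smooth projective curve of genus $g\ge2$. We consider the following varieties $X$, each with two integers $h\ge1$ and $m\ge2$.
\begin{enumerate}
\item[(a)] The spaces $U(r,d)$ and $SU(r,L)$, with $h=\gcd(r,d)$ and $m=(r/h)^2(g-1)+1$.
\item[(b)] The variety $Q_{h,m}$, and its open subset $\Hom(F_m,GL_h)\git GL_h$, where $F_m$ is the free group of rank $m$.
\item[(c)] The moduli space of semistable Higgs bundles of rank $r$ and degree $d$ on $C$, with $h$ and $m$ as in (a).
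\item[(d)] The character variety $\Hom(\pi_1(C),GL_h)\git GL_h$, with $m=g$.
\item[(e)] The moduli space of semistable sheaves with Mukai vector $hv_0$ on a projective K3 surface, for a polarization generic with respect to $hv_0$. Here $v_0$ is primitive of positive rank, $v_0^2\ge2$, and $m=v_0^2/2+1$. See \cite{KLS} for these spaces.
\end{enumerate}
Put $\varepsilon=1$ in cases (a) and (b), and $\varepsilon=2$ in the other cases.
\end{say}

\begin{say}\label{local}{\bf The local structure.}
In each case a closed point is a direct sum $F=\bigoplus_iF_i^{\oplus e_i}$ of pairwise non-isomorphic stable (or simple) objects $F_i$. The numerical class of $F_i$ is $n_i$ times the primitive class, where $\sum_ie_in_i=h$. Stable objects exist for every positive multiple of the primitive class. The Euler form, together with duality when $\varepsilon=2$, gives
\begin{equation}\label{ext}
\dim\Ext^1(F_i,F_j)=\varepsilon\big((m-1)n_in_j+\delta_{ij}\big).
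\end{equation}
The same statements hold for $P_{h,m}$ with $\varepsilon=2$, the Ext groups being taken over the algebra defined by the relation $\sum_s[A_s,B_s]=0$.

We use the following known descriptions of the completed local ring at $F$.
\begin{enumerate}
\item For $U(r,d)$ and $Q_{h,m}$, it is the completed local ring at the origin of $\Ext^1(F,F)\git\prod_iGL_{e_i}$. This follows from Luna's slice theorem; see \cite{La,LP}.
\item For (c), (d), (e) and $P_{h,m}$, it is the completed local ring at the origin of $\mu^{-1}(0)\git\prod_iGL_{e_i}$. Here $\mu$ is the moment map on the representations of dimension $(e_i)$ of the doubled quiver with $\dim\Ext^1(F_i,F_j)$ arrows from $i$ to $j$. See \cite[Theorem 5.11 and \S7]{Da}, which also gives references for the earlier proofs of individual cases.
\end{enumerate}
Moreover, the tensor product $SU(r,L)\times\operatorname{Pic}^0(C)\to U(r,d)$ is \'etale.

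By (\ref{ext}), these local rings depend only on $\varepsilon$, $m$ and the pairs $(e_i,n_i)$. Every collection of such pairs occurs in the corresponding model. Hence $X$ is of type $Q_{h,m}$ if $\varepsilon=1$, and of type $P_{h,m}$ if $\varepsilon=2$.
\end{say}

\begin{thm}\label{moduli}
Let $X$ be one of the varieties in \ref{list}. Then the Nash map of $X$ is bijective if and only if $h\le2$.

For every divisor $k\ge3$ of $h$ there is an essential divisor $E_k$ which is not a Nash divisor. The $E_k$ are distinct, and each appears as a divisor on every smooth variety proper and birational over $X$.
\end{thm}

\begin{proof}
If $h=1$, then $X$ is smooth. If $h=2$, apply Theorem \ref{two}.

Let $k\ge3$ divide $h$; for $h\ge3$ we can always take $k=h$. Choose a stable object $F_1$ whose class is $h/k$ times the primitive class. In the case of $SU(r,L)$, twist it by a line bundle so that $(\det F_1)^{\otimes k}\simeq L$. By \ref{local}, the point $F_1^{\oplus k}$ is modelled on the vertex of $Q_{k,m_k}$ or $P_{k,m_k}$, where
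\[ m_k=(m-1)(h/k)^2+1\ge2 . \]
Theorem \ref{three} gives the divisor $E_k$. Its center has codimension
\[ \varepsilon\Big((m-1)h^2+1-k-\frac{(m-1)h^2}{k}\Big). \]
This is a strictly increasing function of $k$ for $0<k\le h$. Hence the $E_k$ are distinct.
\end{proof}

The last statement completes the proof of Theorem \ref{intro}.

\begin{cor}
In cases {\rm(a)} and {\rm(b)} of \ref{list}, the Nash components of $X$ correspond bijectively to the irreducible components of $\Sing X$. There are $\lfloor h/2\rfloor$ of them, unless $h=m=2$, in which case $X$ is smooth.
\end{cor}

\begin{proof}
The first assertion follows from \ref{local} and Theorem \ref{components}.

Suppose that $(h,m)\ne(2,2)$. By \ref{models}(3) and \ref{local}, $\Sing X$ is the locus of decomposable objects. It is the union, over $1\le n\le h/2$, of the closed sets of sums $F\oplus F'$, where the classes of $F$ and $F'$ are $n$ and $h-n$ times the primitive class.

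Each of these sets is the image of an irreducible variety of pairs $(F,F')$. For $SU(r,L)$, this variety is an \'etale locally trivial fibration over the moduli space of $F$, and its fibers are irreducible moduli spaces with fixed determinant. For a general pair both $F$ and $F'$ are stable, so none of the sets contains another. Thus $\Sing X$ has $\lfloor h/2\rfloor$ irreducible components.

In case (a), the exception $h=m=2$ occurs exactly when $g=r=2$ and $d$ is even.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES {\bf 36} (1969), 23--58.

\bibitem{BS} G. Bellamy and T. Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. (N.S.) {\bf 27} (2021), Paper No. 36.

\bibitem{BG} C. Bouvier and G. Gonzalez-Sprinberg, \emph{Syst\`eme g\'en\'erateur minimal, diviseurs essentiels et G-d\'esingularisations de vari\'et\'es toriques}, T\^ohoku Math. J. {\bf 47} (1995), 125--149.

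\bibitem{CB1} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. {\bf 126} (2001), 257--293.

\bibitem{CB2} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. {\bf 325} (2003), 55--79.

\bibitem{Da} B. Davison, \emph{Purity and 2-Calabi--Yau categories}, Invent. Math. {\bf 238} (2024), 69--173.

\bibitem{dF} T. de Fernex, \emph{Three-dimensional counter-examples to the Nash problem}, Compositio Math. {\bf 149} (2013), 1519--1534.

\bibitem{dFD} T. de Fernex and R. Docampo, \emph{Terminal valuations and the Nash problem}, Invent. Math. {\bf 203} (2016), 303--331.

\bibitem{dFW} T. de Fernex and S.-H. Wang, \emph{Arcs on rational double points in arbitrary characteristic}, arXiv:2508.12423.

\bibitem{DN} R. Docampo and A. Nigro, \emph{The arc space of the Grassmannian}, Adv. Math. {\bf 306} (2017), 1269--1332.

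\bibitem{FP} J. Fern\'andez de Bobadilla and M. Pe Pereira, \emph{The Nash problem for surfaces}, Ann. of Math. {\bf 176} (2012), 2003--2029.

\bibitem{I} S. Ishii, \emph{The local Nash problem on arc families of singularities}, Ann. Inst. Fourier {\bf 56} (2006), 1207--1224.

\bibitem{IK} S. Ishii and J. Koll\'ar, \emph{The Nash problem on arc families of singularities}, Duke Math. J. {\bf 120} (2003), 601--620.

\bibitem{JK} J. M. Johnson and J. Koll\'ar, \emph{Arc spaces of $cA$-type singularities}, J. Singul. {\bf 7} (2013), 238--252.

\bibitem{KLS} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. {\bf 164} (2006), 591--614.

\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Desingularizations of the moduli space of rank 2 bundles over a curve}, Math. Ann. {\bf 330} (2004), 491--518.

\bibitem{La} Y. Laszlo, \emph{Local structure of the moduli space of vector bundles over curves}, Comment. Math. Helv. {\bf 71} (1996), 373--401.

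\bibitem{LP} L. Le Bruyn and C. Procesi, \emph{\'Etale local structure of matrix invariants and concomitants}, in: Algebraic Groups, Utrecht 1986, Lecture Notes in Math. {\bf 1271}, Springer, 1987, 143--175.

\bibitem{N} J. F. Nash, \emph{Arc structure of singularities}, Duke Math. J. {\bf 81} (1995), 31--38.

\bibitem{S} C. S. Seshadri, \emph{Desingularisation of the moduli varieties of vector bundles on curves}, with an appendix by M. V. Nori, in: Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 155--184.

\end{thebibliography}

\end{document}
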